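\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\K}{\mathrm{K}3}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\x}{\times}
\newcommand{\step}[1]{\medskip\noindent\underline{\smash{\textsl{#1:}}}\ \,}

\begin{document}

\title[Branched covering by products]{A short proof that simply-connected $4$-manifolds are branched covered by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auckly, Baykur, Casals, Kolay, Lidman and Zuddas showed that every closed simply-connected smooth $4$-manifold has a $16$-fold branched cover of the form $T^2\x\Sigma_g$, compatibly with spin structures. We deduce this from Wall's stabilization theorem and two elementary lemmas, with no division into cases. A variant of the argument lowers the degree to $8$ and keeps the spin statement.
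\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question:

\smallskip
\noindent\textit{How little does one need to know about a simply-connected $4$--manifold in order to cover it by a product of surfaces?}
\smallskip

\noindent That such branched coverings exist is the main result of Auckly, Baykur, Casals, Kolay, Lidman and Zuddas \cite{ABCKLZ}, which settled Problem 4.113(C) of \cite{KirbyList}.

\begin{theorem}[\cite{ABCKLZ}]\label{thm1}
Every closed oriented simply-connected smooth $4$--manifold $X$ admits a branched covering $f\colon T^2\x\Sigma_g\to X$ of degree $16$, for some $g$. When $X$ is spin, $f$ is natural with respect to a spin structure on $T^2\x\Sigma_g$.
\end{theorem}

The proof in \cite{ABCKLZ} first passes to a double cover that splits into copies of $\CP$, $S^2\x S^2$ and $\K$, with either orientation. It then treats the spin and non-spin cases separately, using the coverings $\K\to S^2\x S^2$ and $S^2\x S^2\to\CP$ and the diffeomorphism $\K\cs\overline{\K}\cong\cs_{22}(S^2\x S^2)$. Equivariant fiber sums and open books supply the last two coverings.

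We keep from \cite{ABCKLZ} the plan of composing four double coverings through $\cs_g(S^2\x S^2)$, and the idea of realizing Wall's stabilizations by adding trivial handles to a branch surface. The difference is that we never decompose $X$. The homology class of a branch surface determines $w_2$ and the signature of the double cover, so one choice of class kills $w_2$ and a second kills the signature. The other two coverings are quotients by a product of two reflections. None of the constructions in the previous paragraph is needed, nor is Rokhlin's theorem, and the spin statement can be read off from the classes chosen.

If Donaldson's diagonalization theorem is allowed, the first covering can be skipped. We have not found the resulting statement in the literature.

\begin{proposition}\label{prop1}
For $X$ as above and all large $g$, there is a double branched covering $\cs_g(S^2\x S^2)\to X$. Moreover, Theorem~\ref{thm1}, including its spin statement, holds with degree $8$.
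\end{proposition}

Without the spin statement, degree $8$ is already obtained in \cite[Section~3]{ABCKLZ} from a theorem of Piergallini and Zuddas \cite{PZ}. Recent work of Bais, Piergallini and Zuddas \cite{BPZ} gives PL coverings of degree $4$ when $X$ has a handle decomposition without $1$-- and $3$--handles. Both rest on a much harder extension theorem for simple branched coverings of the $4$--ball, which we do not use. The origins of our two lemmas are given in Remark~\ref{sources}.

\section{Proof of Theorem \ref{thm1}}

Manifolds and maps are smooth, and manifolds are oriented. Besides Hirzebruch's formula $p_1=3\sigma$, we quote two classical results.
\begin{itemize}
\item[(A)] The signature of an even unimodular form is divisible by $8$. If it is zero, the form is a sum of hyperbolic planes \cite[Chapter II, \S5]{MH}.
\item[(B)] Closed simply-connected $4$--manifolds with isomorphic intersection forms become diffeomorphic after connected sum with sufficiently many copies of $S^2\x S^2$ (Wall \cite[Theorems 2 and 3]{Wall}).
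\end{itemize}

\subsection{Preliminaries}
As in \cite{ABCKLZ}, a \emph{branched covering} between closed connected manifolds of equal dimension is an open surjection with finite fibers that is a local diffeomorphism wherever it is locally injective. Such maps are closed under composition. We only use the following standard kind.

\begin{definition}
Let $L$ be a complex line bundle over a closed connected manifold $M$. Let $s$ be a section of $L^2=L\otimes L$ that vanishes transversally along $B\neq\emptyset$. We call the projection
\[
p\colon N=\{v\in L : v^2=s\}\longrightarrow M
\]
a \emph{double covering of class} $x=c_1(L)$.
\end{definition}

Taking $s$ as a local coordinate near $B$ puts $p$ in the form $(t,v)\mapsto(t,v^2)$, so $p$ is a branched covering of degree $2$ with branch locus $B$. Any nonempty closed oriented submanifold $B$ dual to $2x$ can occur, because it is the transverse zero set of a section of a line bundle with $c_1=2x$. If $M$ is simply-connected, then meridians generate $\pi_1(M\setminus B)$, so $B$ determines the monodromy and hence the diffeomorphism type of $N$.

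In the total space of $L$, the equation $v^2=s$ cuts out $N$ transversally, with normal bundle $p^*L^2$. This gives an isomorphism, canonical up to homotopy,
\begin{equation}\label{tangent}
TN\oplus p^*L^2\;\cong\;p^*(TM\oplus L).
\end{equation}
It orients $N$ so that $p$ preserves orientation.

Suppose that $M$ has a spin structure and that $x$ is \emph{even}, so that $L$ has a square root. A square root of a line bundle is the same as a spin structure on it. Thus $TM$, $L$ and $L^2$ all have spin structures, and \eqref{tangent} determines a \emph{lifted} spin structure on $N$. Evenness of $x$ is the lifting criterion $[B]/2\equiv0\pmod 2$ used in \cite{ABCKLZ}. As there, \emph{natural} in Theorem~\ref{thm1} means that $f$ is a composition of double coverings satisfying this criterion, along which the spin structure of $X$ is lifted in turn (see also Remark~\ref{twist}).

Write $DV$ for the double of a manifold $V$ with boundary.

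\begin{lemma}\label{doubles}
For compact connected manifolds $V$ and $W$ with nonempty boundaries, there is a double covering $DV\x DW\to D(V\x W)$ of class $0$, branched along $\partial V\x\partial W$.
\end{lemma}

\begin{proof}
Let $r_V$ be the reflection of $DV$. Choose $a\colon DV\to\R$ with $a\circ r_V=-a$ that vanishes only on $\partial V$ and is the collar coordinate near it. Define $r_W$ and $b$ likewise, and put $z=a+ib$. The orientation-preserving involution $\tau=r_V\x r_W$ sends $z$ to $-z$. It is free away from $\partial V\x\partial W$, and near this set it is $(t,z)\mapsto(t,-z)$, with $t\in\partial V\x\partial W$. So the quotient $M$ is a manifold, with coordinates $(t,z^2)$ there. The function $z^2$ descends to $s\colon M\to\C$, and the quotient map together with $z$ identifies $DV\x DW$ with $\{v^2=s\}\subset M\x\C$.

Now $M$ is the union of the images of $\{a\geq0,\,b\geq0\}$ and $\{a\geq0,\,b\leq0\}$. These are two copies of $V\x W$, with corners straightened by $z\mapsto z^2$, and they meet exactly in their boundaries. The involution of $M$ induced by $\id\x r_W$ exchanges them and fixes that common boundary pointwise. Hence $M\cong D(V\x W)$.
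\end{proof}

\begin{lemma}\label{spincover}
Let $M$ be a closed simply-connected $4$--manifold and let $x\in H^2(M;\Z)$ reduce to $w_2(M)$. There is a closed simply-connected spin $4$--manifold $N$ with
\[
\sigma(N)=2\big(\sigma(M)-x^2\big)
\]
such that, for every $m\geq0$, there is a double covering $N\cs_m(S^2\x S^2)\to M$ of class $x$.
\end{lemma}

\begin{proof}
Take a connected oriented surface $B\subset M$ dual to $2x$. The group $\pi_1(M\setminus B)$ is generated by finitely many positively oriented meridians $\mu_1,\dots,\mu_n$. If $n>1$, the tails of $\mu_1$ and $\mu_2$ form an arc from $B$ to $B$, which we may take to be embedded and otherwise disjoint from $B$. A thin $4$--ball $U$ around it meets $B$ in two trivial disks, and $\pi_1(\partial U\setminus B)\cong\pi_1(U\setminus B)$ is free on $\mu_1,\mu_2$. Replace these disks by a standard tube along the arc, with the same oriented boundary. This preserves $[B]$. The complement of the tube in $U$ has group $\langle\mu_1,\mu_2\mid\mu_1=\mu_2\rangle$, so by van Kampen's theorem the effect on $\pi_1(M\setminus B)$ is to impose $\mu_1=\mu_2$. After $n-1$ such moves, a single meridian $\mu$ generates the group.

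Let $p\colon N\to M$ be a double covering of class $x$ branched along this $B$. The group $\pi_1(N\setminus p^{-1}(B))$ is generated by the lift of $\mu^2$, which bounds a normal disk in $N$. So $N$ is simply-connected. From \eqref{tangent} we get
\[
w_2(N)=p^*\big(w_2(M)+x\big)=0,\qquad p_1(N)=p^*\big(p_1(M)+x^2-4x^2\big),
\]
and the second equation gives the signature.

Finally, Lemma~\ref{doubles} with $V=W=D^2$ gives a double covering $S^2\x S^2\to S^4$ branched along a torus $T$. Taking the connected sum of the pair $(M,B)$ with $m$ copies of $(S^4,T)$ changes neither $M$ nor $[B]$, and it turns the cover into $N\cs_m(S^2\x S^2)$.
\end{proof}

\subsection{The argument}
We apply each lemma twice, to obtain double coverings
\[
T^2\x\Sigma_g\xrightarrow{\,f_4\,}S^1\x\cs_g(S^1\x S^2)\xrightarrow{\,f_3\,}\cs_g(S^2\x S^2)\xrightarrow{\,f_2\,}X_1\xrightarrow{\,f_1\,}X .
\]
Their composition $f$ is the required branched covering of degree $16$.

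\step{Step 1} Since $H^3(X;\Z)=0$, the class $w_2(X)$ has an integral lift $x$, which we take to be $0$ if $X$ is spin. Lemma~\ref{spincover} with $m=1$ gives $f_1\colon X_1\to X$, where $X_1$ is simply-connected, is spin, and has an $S^2\x S^2$ summand.

\step{Step 2} By (A), $\sigma(X_1)=8k$ for some $k\in\Z$. The summand provides $\alpha,\beta\in H^2(X_1;\Z)$ with $\alpha^2=\beta^2=0$ and $\alpha\cdot\beta=1$. Then $y=2(\alpha+k\beta)$ reduces to $w_2(X_1)=0$, and $y^2=\sigma(X_1)$. So the simply-connected spin manifold $N$ given by Lemma~\ref{spincover} for $(X_1,y)$ has signature zero. By (A) and (B), for every large $m$ we have $N\cs_m(S^2\x S^2)\cong\cs_g(S^2\x S^2)$, where $g=m+b_2(N)/2$. This gives $f_2$.

\step{Steps 3 and 4} For $j=1,2$, let $W$ be a boundary connected sum of $g$ copies of $S^j\x D^1$. Then $D^1\x W$ is a boundary connected sum of $g$ copies of $S^j\x D^2$. Doubling turns boundary connected sums into connected sums, so Lemma~\ref{doubles} with $V=D^1$ gives
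\[
q_j\colon S^1\x\cs_g(S^j\x S^1)\longrightarrow\cs_g(S^j\x S^2).
\]
Take $f_3=q_2$ and $f_4=\id_{S^1}\x q_1$.

\step{The spin case} If $X$ is spin, then $f_1,f_2,f_3,f_4$ have classes $0$, $2(\alpha+k\beta)$, $0$, $0$. These are all even, so the spin structure of $X$ lifts through the four coverings to $T^2\x\Sigma_g$. This proves Theorem~\ref{thm1}. \qed

\section{Ancillary Remarks}

We first remove one covering from the tower, and then comment on the proof.

\begin{proof}[Proof of Proposition~\ref{prop1}]
It suffices to find $y\in H^2(X;\Z)$ that reduces to $w_2(X)$ and has $y^2=\sigma(X)$. Steps 2--4 then apply with $X$ in place of $X_1$, and $y$ is even when $X$ is spin.

If the intersection form of $X$ is definite, it is diagonalizable over $\Z$ \cite{Donaldson}. If it is indefinite, it is either diagonalizable, or even with a hyperbolic summand \cite[Chapter II, \S\S4--5]{MH}. In the diagonal case, which includes rank zero, let $y$ be the sum of a diagonalizing basis. In the even case, let $y=2(\alpha+k\beta)$ as in Step 2.
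\end{proof}

\begin{rk}[Origins of the lemmas]\label{sources}
The ingredients of Lemma~\ref{spincover} are known. The signature of a branched cover was computed by Hirzebruch \cite{Hirzebruch}; for $w_2$, see Brand \cite{Brand} and Nagami \cite{Nagami}. Adding tubes to simplify the group of a surface is a standard device \cite{Boyle,BS}, and simply-connected double covers of a given $4$--manifold are also constructed by Kjuchukova \cite{Kjuchukova}. Cancelling the signature with the help of $S^2\x S^2$ summands is done in the spin case of \cite{ABCKLZ}, by means of $\K$ surfaces.

The existence of the coverings $q_j$ is also known. See Kotschick--Neofytidis \cite[Proposition 4]{KN} for $q_1$, and Neofytidis \cite[Section 2]{Neofytidis} for both, as well as for the case of Lemma~\ref{doubles} in which $V$ and $W$ are disks. The mechanism of that lemma, that merging two mirrors produces a double branched covering, also appears for right-angled reflection groups in \cite[Lemma 2.2]{AOS}. What this note adds is the observation that these two lemmas, with the classes chosen in Steps 1 and 2, carry the whole proof.
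\end{rk}

\begin{rk}[The lifted spin structure]\label{twist}
Let $L=K^2$. Away from $B$, the isomorphism \eqref{tangent} is homotopic to the sum of $dp$ and division by $2v$. So the lift of a spin structure $\mathfrak{s}$ is there the pullback of $\mathfrak{s}$, twisted by the unbranched double cover $\{u\in p^*K: u^2=v\}$. A twist is needed for every double branched covering, including those of \cite{ABCKLZ}, because the bounding spin structure on a meridian pulls back to the non-bounding one. In our tower the choice of $K$ is canonical: it is unique for $f_1$ and $f_2$, whose bases are simply-connected, and for $f_3$ and $f_4$ the bundle $L$ comes with a trivialization.
\end{rk}

\begin{rk}[Topology of the coverings]
The maps $f_1$ and $f_2$ are branched along connected oriented surfaces, $f_3$ along $2g+2$ spheres, and $f_4$ along $2g+2$ tori. If the double covering of Proposition~\ref{prop1} is branched along a surface of genus $h$, then comparing Euler characteristics gives $g=b_2(X)+h$. We do not bound $h$, which depends on the number of tubes and stabilizations used. When one knows how many stabilizations make $X$ decompose, the longer construction of \cite{ABCKLZ} has the advantage of giving an explicit $g$.
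\end{rk}

\end{document}
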